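\documentclass{amsart}
\usepackage{amssymb,amsmath,a4wide}

\renewcommand\P{\mathbb{P}}
\renewcommand\O{\mathcal{O}}
\renewcommand\H{{\rm H}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\R{\mathbb{R}}
\newcommand\F{\mathbb{F}}
\newcommand\sI{\mathcal{I}}
\newcommand\sL{\mathcal{L}}
\newcommand\sN{\mathcal{N}}
\newcommand\sS{\mathcal{S}}
\newcommand\sT{\mathcal{T}}
\newcommand\ksep{{k^{\rm s}}}
\newcommand\Lsep{{L^{\rm s}}}
\newcommand\Gal{\mathop{\rm Gal}\nolimits}
\newcommand\Pic{\mathop{\rm Pic}\nolimits}
\newcommand\Br{\mathop{\rm Br}\nolimits}
\newcommand\sd{\mathbin{\triangle}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\title{Two-coverings of Jacobians of curves of arbitrary genus}
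\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $J$ be the Jacobian of a curve $y^2=f(x)$ of any genus $g$, over a field
of characteristic not $2$. We give one closed formula for quadrics that
generate the ideals of $J$ and of its two-coverings in $\P^{4^g-1}$, extending
the genus two theorem of Flynn, Testa and van Luijk. More generally, we give
equations for every two-covering of every principally polarized abelian
variety, inside a Severi--Brauer variety of dimension $4^g-1$ and in
$\P^{8^g-1}$, and we determine exactly which two-coverings can be embedded by
$4\Theta$ in $\P^{4^g-1}$. For hyperelliptic curves of odd genus all of them
can. In every even genus there are two-coverings over $\Q$ whose smallest
linearly normal models lie in $\P^{8^g-1}$.
\end{abstract}

\maketitle

\section{Introduction}

Most practical methods for finding the rational points on a curve $C$ over a
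number field $k$ start from the Mordell--Weil group of its Jacobian $J$.
A two-descent studies this group by means of the injection
$$
\iota\colon J(k)/2J(k)\to \H^1(k,J[2]).
$$
Each class $\xi$ on the right corresponds to a two-covering $J_\xi\to J$, and
one shows that $\xi$ comes from $J(k)$ by exhibiting a rational point on
$J_\xi$. For this one wants equations.

From now on $k$ is any field of characteristic not $2$. When $C$ has genus two,
Flynn, Testa and van Luijk~\cite[Theorem~7.4]{ftl} write $J_\xi$ as an explicit
intersection of $72$ quadrics in $\P^{15}_k$. They need $\xi$ to lie in the
kernel of a certain map $\Upsilon\colon\H^1(k,J[2])\to\Br(k)[2]$, and they need
ten auxiliary quantities to be nonzero, which can be arranged if $k$ is
infinite. Our goal is to treat every genus, every class $\xi$, and finite fields
as well.

For hyperelliptic curves the answer is short enough to state here. Let $C$ be
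given by $y^2=f(x)$, where $f$ has degree $2g+2$, leading coefficient $c$ and
set of roots $\Omega$. Let $\delta\in(k[X]/f)^*$ have norm $n^2$, with
$n\in k^*$. For $I\subset\Omega$ set $f_I=\prod_{\omega\in I}(X-\omega)$ and
$\delta_I=\prod_{\omega\in I}\delta(\omega)$, and take a variable $z_I$ whenever
$|I|\equiv g+1\pmod 2$. Theorem~\ref{mainhyp} says that the homogeneous ideal of
the two-covering attached to $(\delta,n)$ is generated by the linear equations
$$
n\,z_{\Omega\setminus I}=c^{(g+1-|I|)/2}\,\delta_I\,z_I,
$$
which define a $\P^{4^g-1}_k$, together with the quadratic equations
$$
\sum_{\omega\in S\setminus T}\frac{\omega^r}{f'_{S\setminus T}(\omega)}\,
z_{S\setminus\omega}\,z_{T\cup\omega}
=\sum_{\omega\in T\setminus S}\frac{\omega^r}{f'_{T\setminus S}(\omega)}\,
z_{S\cup\omega}\,z_{T\setminus\omega},
$$
where $|S|\equiv|T|\equiv g\pmod 2$ and $0\le r<\frac12|S\sd T|$. The quadrics
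do not involve $\delta$ or $n$, so all these two-coverings are linear sections
of one variety. On $\P^{4^g-1}$ the quadrics span a space of dimension
$$
N_g=2^{2g-1}(2^g-1)^2,
$$
which is $2$, $72$, $1568$ for $g=1,2,3$. Subsets of the other parity give
two-coverings of $\Pic^1_C$.

Not every class comes from a pair $(\delta,n)$. Theorem~\ref{maintwist}, with
Proposition~\ref{riemann}, gives equations for $J_\xi$ for every $\xi$ and every
principally polarized abelian variety $J$, in particular for the Jacobian of any
curve. For curves $y^2=f(x)$ these are again closed formulas; in general the
coefficients are values of functions on $J$. The model lies in a Severi--Brauer
variety of dimension $4^g-1$, and also in $\P^{8^g-1}_k$. In
Theorem~\ref{criterion} we show that $J_\xi$ has a model in $\P^{4^g-1}_k$ with
hyperplane class numerically equivalent to $4\Theta$ if and only if
$$
\big([\sT_0]+\iota(B)\big)\smile\xi=0\quad\text{in }\Br(k)
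\qquad\text{for some }B\in J(k),
$$
where $\sT_0$ is the torsor of symmetric theta divisors, and we obtain equations
for such a model whenever it exists. The condition holds for all $\xi$ if $C$ is
hyperelliptic of odd genus or has a rational point, so already in genus two it
goes beyond the kernel of $\Upsilon$. It cannot be dropped: the Jacobian of
$$
y^2=-(x^6+x^2+15x+15)
$$
has a two-covering over $\Q$ with no linearly normal embedding in a projective
space smaller than $\P^{63}$. Theorem~\ref{numberfield} decides when this happens
over a number field if $f$ has full Galois group.

Equations for Jacobians of genus two go back to Flynn~\cite{flynn}, and Gordon
and Grant~\cite{gg} treated their two-coverings when $f$ splits over $k$. In
higher genus, van Wamelen~\cite{vw} embedded the hyperelliptic Jacobian itself by
modified theta functions over the splitting field of $f$. Our coordinates are
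also multiples of theta functions with half-integer characteristics. Their
expression by determinants is classical (see~\cite{baker}), and over an
algebraically closed field our quadrics belong to the family of identities of
Riemann and Frobenius (see~\cite{eqns,tata}). Their shape was suggested by the
spinor relations and the determinants in~\cite{sv}. Two other kinds of model are
known. Pencils of quadrics realize two-coverings of $\Pic^1_C$, and of $J$ when
$C$ has a marked rational point, inside Grassmannians~\cite{bgw,wang}. Twisted
Kummer varieties are described by Fisher and Yan~\cite{fy} in genus two, and by
Laga and Thorne~\cite{lt} for soluble coverings when $f$ has odd degree.

Our way of representing an arbitrary class $\xi$ is taken from the work of
Cremona, Fisher, O'Neil, Simon and Stoll on elliptic curves~\cite{cfoss}. That
coverings map to Severi--Brauer varieties is well known (see~\cite{clark}), and
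the cup product with $[\sT_0]$ was studied by Poonen and Schaefer~\cite{psch} and
by Poonen and Rains~\cite{pr}.

Section~\ref{setup} collects standard facts about theta divisors. In
Section~\ref{dets} we prove two identities between determinants, and in
Section~\ref{hyp} we show that they generate all relations and we compute the
covering map. Section~\ref{twists} deals with arbitrary classes and arbitrary
abelian varieties, and Section~\ref{existence} with the existence of models in
$\P^{4^g-1}$. The appendices spell out the case of genus two and rewrite the
equations with coefficients in $k$.

\section{Set-up}\label{setup}

Let $\ksep$ be a separable closure of $k$, and let $J$ be a principally polarized
abelian variety of dimension $g\geq1$ over $k$. We write $J[2]$ for
$J[2](\ksep)$ and $e_W$ for the Weil pairing, which induces a cup product on
$\H^1(k,J[2])$ with values in $\Br(k)[2]$. For a finite Galois set $\sI$, we let
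$\P(\sI)\cong\P^{|\sI|-1}_k$ be the projective space over $k$ that has, over
$\ksep$, coordinates $(z_i)_{i\in\sI}$ with $\sigma(z_i)=z_{\sigma(i)}$. By
Hilbert's Theorem~90 and Shapiro's lemma, the Galois module of maps
$\sI\to\ksep^*$ has trivial $\H^1$.

Let $V$ be a torsor under $J$. A \emph{two-covering} of $V$ is a $k$-morphism
$\pi\colon A\to V$ such that, over $\ksep$, the $V$-scheme $A$ is isomorphic to
$J\to V$, $a\mapsto 2a+v$, for some point $v$. Two such identifications of $A$
with $J$ differ by a translation. Hence the covering transformations $T_R$, for
$R\in J[2]$, and the numerical class $\Theta$ of the polarization are well
defined on $A_\ksep$. The twist of $A$ by a cocycle $\xi$ with values in $J[2]$
is the two-covering $A_\xi$ that admits a $\ksep$-isomorphism
$\psi\colon A_\xi\to A$ over $V$ with
$\psi\circ\sigma(\psi)^{-1}=T_{\xi_\sigma}$. In particular $J_\xi$ is the twist
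of the trivial covering $(J,[2])$. A two-covering of $J$ with a rational point
above $0$ is trivial, as we may choose $\psi$ to send that point to $0$.

A \emph{theta divisor} is an effective divisor on $V_\ksep$ in the class
$\Theta$. The group $J(\ksep)$ permutes the theta divisors simply transitively.

\begin{definition}
A theta orbit on $V$ is a Galois-stable $J[2]$-orbit $\sT$ of theta divisors. Its
class as a $J[2]$-torsor is denoted by $[\sT]\in\H^1(k,J[2])$.
\end{definition}

For $\kappa,\lambda\in\sT$ we have $\kappa-\lambda\in J[2]$, and we write
$\Theta_\kappa$ when we think of $\kappa$ as a divisor. We say that the monomial
$z_\kappa z_\lambda$ has \emph{weight} $\kappa-\lambda$. The symmetric theta
divisors on $J$ form a theta orbit $\sT_0$. A translate of $\sT_0$ by a point
$B'$ is Galois-stable if and only if $B=2B'$ is rational, and we then call it
$\sT_B$. So the theta orbits on $J$ are the $\sT_B$ with $B\in J(k)$, and
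$$
[\sT_B]=[\sT_0]+\iota(B).
$$

\begin{lemma}\label{coords}
Let $\pi\colon A\to V$ be a two-covering and $\sT$ a theta orbit on $V$. Over
$\ksep$ the divisors $\pi^*\Theta_\kappa$ are cut out by sections $\zeta_\kappa$
of a single line bundle $\sL$ of class $4\Theta$, and
\begin{equation}\label{weil}
T_R^*(\zeta_\kappa/\zeta_\lambda)=e_W(R,\kappa-\lambda)\,\zeta_\kappa/\zeta_\lambda .
\end{equation}
The $\zeta_\kappa$ form a basis of $\H^0(\sL)$ and embed $A_\ksep$ in
$\P^{4^g-1}$. The ideal of the image is generated by its quadrics. These form a
space of dimension $N_g$ and codimension $8^g$, which is spanned by forms that are
homogeneous for the weight.
\end{lemma}
\begin{proof}
The polarization identifies the class of $\Theta_\kappa-\Theta_\lambda$ with the
point $\kappa-\lambda$. This class is killed by $[2]^*$, and \eqref{weil} is the
definition of the Weil pairing~\cite[Section~20]{av}. The functions
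$\zeta_\kappa/\zeta_\lambda$, for fixed $\lambda$, belong to distinct characters
and $h^0(\sL)=4^g$, so the $\zeta_\kappa$ form a basis. The bundle $\sL$ is the
fourth power of an ample bundle. In every characteristic such a bundle defines a
projectively normal embedding whose ideal is generated by quadrics
(see~\cite{caucci}, which also gives the history of this theorem). The quadrics
therefore have codimension $h^0(\sL^2)=8^g$ and dimension
$\binom{4^g+1}{2}-8^g=N_g$. The last assertion follows from \eqref{weil} by
decomposing into characters.
\end{proof}

\begin{definition}
A $\sT$-model of $A$ is an embedding $A\to\P(\sT)$, defined over $k$, in which
$z_\kappa$ cuts out $\pi^*\Theta_\kappa$ for every $\kappa\in\sT$.
\end{definition}

\begin{lemma}\label{descends}
The two-covering $A$ has a $\sT$-model if and only if $\sL$ comes from a line
bundle over $k$. This is the case if $A(k)\neq\emptyset$.
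\end{lemma}
\begin{proof}
Necessity is clear. If $\sL$ is defined over $k$, then the Galois group permutes
the lines $\ksep\zeta_\kappa$, and Hilbert's Theorem~90 lets us scale the sections
so that $\sigma(\zeta_\kappa)=\zeta_{\sigma(\kappa)}$. The class of $\sL$ is
always Galois invariant, so it descends if $A$ has a rational point.
\end{proof}

Let $M_\sT$ be the group of maps $m\colon\sT\to\mu_2$ for which there is an
$R\in J[2]$ with $m(\kappa)/m(\lambda)=e_W(R,\kappa-\lambda)$ for all
$\kappa,\lambda$. Sending $m$ to $R$ gives an exact sequence
\begin{equation}\label{MT}
1\to\mu_2\to M_\sT\to J[2]\to0 .
\end{equation}
By \eqref{weil}, the diagonal map $z_\kappa\mapsto m(\kappa)z_\kappa$ induces
$T_R$ on any $\sT$-model.

\begin{lemma}\label{cup}
The connecting map $\H^1(k,J[2])\to\Br(k)[2]$ of \eqref{MT} is
$\xi\mapsto[\sT]\smile\xi$.
\end{lemma}
\begin{proof}
(Compare~\cite{pr,psch}.) Fix $\kappa_0\in\sT$ and lift $\xi_\sigma$ to
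$m_\sigma(\kappa)=e_W(\xi_\sigma,\kappa-\kappa_0)$. Evaluating the constant map
$m_\sigma\,\sigma(m_\tau)/m_{\sigma\tau}$ at $\kappa_0$ gives
$e_W(\sigma\kappa_0-\kappa_0,\sigma\xi_\tau)$.
\end{proof}

On a Jacobian, theta divisors are described by determinants.

\begin{lemma}\label{detdiv}
Let $C$ be any smooth projective curve of genus $g$ over $\ksep$, let $E$ be a
divisor of degree $d+g-1$ with $d\geq g$, and let $\phi_1,\dots,\phi_d$ be a basis
of its Riemann--Roch space. The function $\det(\phi_i(R_j))$ of
$(R_1,\dots,R_d)\in C^d$ has divisor
$$
{\rm Diag}+\alpha^*\Theta_E-\sum_j{\rm pr}_j^*E,
$$
where ${\rm Diag}$ is the sum of the diagonals, $\alpha\colon C^d\to\Pic^d_C$ is
the natural map, and $\Theta_E$ is the theta divisor $\{N:h^0(E-N)>0\}$.
\end{lemma}
\begin{proof}
Put $D=\sum R_j$. As a section of $\O(\sum{\rm pr}_j^*E)$, our function is the
determinant of the composition
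$\H^0(\O(E))\to\H^0(\O(E)|_D)\to\bigoplus_j\O(E)|_{R_j}$. The determinant of the
second map is locally a Vandermonde determinant and has divisor ${\rm Diag}$. As
$h^1(E)=0$, the first map computes the cohomology of $\O(E-D)$, so its determinant
has divisor $\alpha^*\Theta_E$. This is the usual determinantal description of the
theta divisor; it is reduced in every characteristic because the Petri map is
nonzero where $h^0=1$ (see~\cite[Sections~IV.3--4]{acgh}).
\end{proof}

\section{Determinants on a hyperelliptic curve}\label{dets}

In this section and the next, $f=c\prod_{\omega\in\Omega}(X-\omega)\in k[X]$ is
separable of degree $2g+2$, the curve $C$ is the smooth projective model of
$y^2=f(x)$, and $J$ is its Jacobian. (An equation of degree $2g+1$ can be brought
into this form unless its right-hand side vanishes on all of $k$.
Section~\ref{twists} applies in any case.) Set $L=k[X]/f$ and
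$\Lsep=L\otimes_k\ksep$. For $I\subset\Omega$ and $a\in\Lsep$ we write
$$
\bar I=\Omega\setminus I,\qquad f_I=\prod_{\omega\in I}(X-\omega),\qquad
a_I=\prod_{\omega\in I}a(\omega),\qquad W_I=\sum_{\omega\in I}\big((\omega,0)\big),
$$
so that $a_\Omega$ is the norm of $a$. Symmetric difference is denoted by $\sd$,
and we omit the braces around singletons. Let $H$ be the polar divisor of $x$. The
map $I\mapsto P_I=[W_I-\frac12|I|H]$ identifies $J[2]$ with the group of even
subsets modulo complements, and $e_W(P_I,P_{I'})=(-1)^{|I\cap I'|}$
(see~\cite[Sections~6--7]{psch}). As in~\cite{ftl}, let $M$ be the group of
$m\in\Lsep$ with $m^2=1$ and $m_\Omega=1$, and let $\beta\colon M\to J[2]$ send
$m$ to $P_I$, where $I$ is the set on which $m=-1$.

Fix $e\in\{0,1\}$ and put $J^e=\Pic^e_C$. Let $\sI_e$ be the set of all
$I\subset\Omega$ with $|I|\equiv g+1+e\pmod2$, and for $I\in\sI_e$ set
$$
\Theta_I=\big\{N\in J^e:h^0\big(\tfrac12(|I|+g-1+e)H-W_I-N\big)>0\big\}.
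$$
Translation by $P_{I\sd I'}$ takes $\Theta_I$ to $\Theta_{I'}$. Thus
$\Theta_I=\Theta_{\bar I}$, and these divisors form a theta orbit $\sS_e$ on
$J^e$. For $e=0$ they come from the theta characteristics, so $\sS_0=\sT_0$.

Fix an integer $d\geq2g+1$ with $d\equiv e\pmod2$. For
$D=((x_1,y_1),\dots,(x_d,y_d))\in C^d$, which we also view as a divisor, put
$$
\alpha(D)=\big[D-\tfrac12(d-e)H\big]\in J^e,\qquad
u=\prod_{j=1}^d(x_j-X),\qquad v=(-1)^{d(d-1)/2}\prod_{j=1}^dy_j .
$$
Then $u_I=\prod_jf_I(x_j)$ and $v^2=c^du_\Omega$.

\begin{definition}\label{defDelta}
For $I\in\sI_e$, set $p=\frac12(d+g+1-|I|)$ and $q=d-p$, and let
$\Delta_I=\Delta_I(D)$ be the determinant of the $d\times d$ matrix whose $j$-th
row is
$$
\big(x_j^{p-1}f_I(x_j),\ \dots,\ x_jf_I(x_j),\ f_I(x_j),\ \ y_j,\ x_jy_j,\ \dots,\
x_j^{q-1}y_j\big).
$$
\end{definition}

The integers $p$ and $q$ are positive, and they are interchanged when $I$ is
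replaced by $\bar I$.

\begin{lemma}\label{divisor}
For $I,I'\in\sI_e$, the quotient of $\Delta_I^2/u_I$ by $\Delta_{I'}^2/u_{I'}$ has
divisor $2\alpha^*(\Theta_I-\Theta_{I'})$ on $C^d$.
\end{lemma}
\begin{proof}
The functions in Definition~\ref{defDelta} are a basis of the Riemann--Roch space
of $E=(q+g)H-W_I$, which has degree $d+g-1$. The divisor of $u_I$ is
$\sum_j{\rm pr}_j^*(2W_I-|I|H)$. By Lemma~\ref{detdiv}, the divisor of
$\Delta_I^2/u_I$ is therefore
$2\,{\rm Diag}+2\alpha^*\Theta_I-(d+g-1)\sum_j{\rm pr}_j^*H$.
\end{proof}

\begin{lemma}\label{complement}
We have $c^q\,u_I\,\Delta_{\bar I}=v\,\Delta_I$.
\end{lemma}
\begin{proof}
In the matrix for $\bar I$, multiply the $j$-th row by $f_I(x_j)/y_j$ and the first
$q$ columns by $c$. Since $cf_If_{\bar I}=f$, the result is the matrix for $I$ with
its columns in reverse order.
\end{proof}

Now let $S,T\subset\Omega$ be subsets that are \emph{not} in $\sI_e$. In variables
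$z=(z_I)_{I\in\sI_e}$ we define
\begin{equation}\label{defQ}
Q_{S,T,r}(z)=
\sum_{\omega\in S\setminus T}\frac{\omega^r}{f'_{S\setminus T}(\omega)}\,
z_{S\sd\omega}\,z_{T\sd\omega}
-\sum_{\omega\in T\setminus S}\frac{\omega^r}{f'_{T\setminus S}(\omega)}\,
z_{S\sd\omega}\,z_{T\sd\omega}.
\end{equation}
Let $G_{S,T}(z;X)$ be the rational function of $X$ obtained by writing
$(X-\omega)^{-1}$ for $\omega^r$ in \eqref{defQ}. Its expansion at infinity is
$\sum_{r\geq0}Q_{S,T,r}(z)X^{-r-1}$.

The set $S$ has the right parity for Definition~\ref{defDelta} with $d+1$ points,
the two block sizes being $p_S=\frac12(d+g+2-|S|)$ and $q_S=\frac12(d-g+|S|)$.
Putting a variable point $(x,y)$ in the first row, we get a function
$$
s_S=(-1)^{p_S}\Delta_S\big((x,y),D\big)=a_S(x)f_S(x)+b_S(x)\,y
$$
on $C$ that vanishes on $D$, where $\deg a_S<p_S$ and $\deg b_S<q_S$.

\begin{proposition}\label{quadratic}
With $\Delta=(\Delta_I)_{I\in\sI_e}$ we have
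\begin{equation}\label{wronsk}
G_{S,T}(\Delta;X)=\frac{a_Sf_Sb_T-a_Tf_Tb_S}{u\,f_{S\cup T}} .
\end{equation}
Consequently $Q_{S,T,r}(\Delta)=0$ for $0\leq r<\frac12|S\sd T|$.
\end{proposition}
\begin{proof}
We may take $D$ generic. We first claim that
\begin{equation}\label{values}
a_S(\omega)=-\Delta_{S\cup\omega}\quad(\omega\notin S),\qquad\qquad
b_S(\omega)=u(\omega)\,\Delta_{S\setminus\omega}\quad(\omega\in S).
\end{equation}
Indeed, $(-1)^{p_S}a_S(\omega)$ is the determinant in which the first row is
replaced by $(\omega^{p_S-1},\dots,\omega,1,0,\dots,0)$. Working from the left,
subtract from each of the first $p_S-1$ columns $\omega$ times its right neighbour.
The first row becomes the unit vector in position $p_S$, and the corresponding
minor is $\Delta_{S\cup\omega}$. Likewise $(-1)^{p_S}b_S(\omega)$ has first row
$(0,\dots,0,1,\omega,\dots,\omega^{q_S-1})$. Working from the right, subtract from
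each of the last $q_S-1$ columns $\omega$ times its left neighbour. The first row
becomes the unit vector in position $p_S+1$. The $j$-th row of the corresponding
minor is $x_j-\omega$ times that of $\Delta_{S\setminus\omega}$. This proves
\eqref{values}.

The numerator in \eqref{wronsk} vanishes at each $x_j$, because $s_S$ and $s_T$
both vanish at $(x_j,y_j)$. It is also divisible by $f_{S\cap T}$, and its degree
is at most $d-1+\frac12(|S|+|T|)$. The right-hand side of \eqref{wronsk} thus has
at most simple poles, all in $S\sd T$, and it vanishes at infinity to order at
least $\frac12|S\sd T|+1$. By \eqref{values} its residue at
$\omega\in S\setminus T$ is
$$
\frac{-a_T(\omega)f_T(\omega)b_S(\omega)}
{u(\omega)f_T(\omega)f'_{S\setminus T}(\omega)}
=\frac{\Delta_{S\setminus\omega}\,\Delta_{T\cup\omega}}{f'_{S\setminus T}(\omega)} .
$$
The other residues follow by antisymmetry in $S$ and $T$. Hence
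$G_{S,T}(\Delta;X)$ is the partial fraction decomposition of the right-hand side,
and the order of vanishing at infinity gives the last statement.
\end{proof}

\section{Models of hyperelliptic two-coverings}\label{hyp}

Let $\Gamma_e$ be the set of pairs $(\delta,n)\in L^*\times k^*$ with
$n^2=c^e\delta_\Omega$.

\begin{definition}\label{defA}
For $(\delta,n)\in\Gamma_e$, let $\Lambda=\Lambda^e_{\delta,n}\subset\P(\sI_e)$ be
given by
\begin{equation}\label{linear}
n\,z_{\bar I}=c^{(g+1+e-|I|)/2}\,\delta_I\,z_I\qquad(I\in\sI_e),
\end{equation}
and let $A^e_{\delta,n}\subset\Lambda$ be the subscheme given by
\begin{equation}\label{quadrics}
Q_{S,T,r}(z)=0\qquad\big(S,T\notin\sI_e,\quad 0\leq r<\tfrac12|S\sd T|\big).
\end{equation}
\end{definition}

The Galois group permutes these equations, so both schemes are defined over $k$.
The equations \eqref{linear} for $I$ and $\bar I$ are equivalent, so
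$\Lambda\cong\P^{4^g-1}_k$.

Let $C_0\subset C$ be the set of affine points with $y\neq0$. Let
$U=U_{\delta,n}$ be the $k$-variety whose $\ksep$-points are the pairs
$(D,\eta)\in C_0^d\times\Lsep^*$ with
\begin{equation}\label{defU}
\eta^2=\delta u,\qquad\eta_\Omega=n\,c^{-(d+e)/2}\,v .
\end{equation}
The square of the second equation is the norm of the first, so $U\to C_0^d$ is a
torsor under $M$. We have a rational map, defined over $k$,
$$
\varphi\colon U\dashrightarrow\P(\sI_e),\qquad z_I=\Delta_I(D)/\eta_I .
$$
Let $Y$ be the closure of its image.

\begin{proposition}\label{image}
We have $Y\subset A^e_{\delta,n}$. There is a unique morphism $\pi\colon Y\to J^e$
with $\pi(\varphi(D,\eta))=\alpha(D)$. It makes $Y$ a two-covering on which $z_I$
cuts out $\pi^*\Theta_I$. For $m\in M$, the map $z_I\mapsto m_Iz_I$ induces
$T_{\beta(m)}$ on $Y$.
\end{proposition}
\begin{proof}
Substituting $u_I=\eta_I^2/\delta_I$ and $v=c^{(d+e)/2}\eta_I\eta_{\bar I}/n$ in
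Lemma~\ref{complement} gives \eqref{linear}. For $\omega\in S\sd T$ we have
$\eta_{S\sd\omega}\,\eta_{T\sd\omega}=\eta_S\eta_T$, so
Proposition~\ref{quadratic} gives \eqref{quadrics}.

Work over $\ksep$. Choose a two-covering $\pi_0\colon A_0\to J^e$ and, for each
$I\in\sI_e$, a section $\zeta_I$ with divisor $\pi_0^*\Theta_I$. By
Lemma~\ref{coords} these define an embedding $\zeta\colon A_0\to\P(\sI_e)$. Let $Z$
be a connected component of $U\times_{J^e}A_0$. It is finite and \'etale over
$C_0^d$, so it is integral, maps onto a component $U_0$ of $U$, and dominates
$A_0$. Fix $I_0\in\sI_e$. The function $(\zeta_I/\zeta_{I_0})^2$ is the pull-back
of a function on $J^e$ with divisor $2(\Theta_I-\Theta_{I_0})$. On $U$ we have
$z_I^2=\Delta_I^2/(\delta_Iu_I)$, so by Lemma~\ref{divisor} the functions
$(\zeta_I/\zeta_{I_0})^2$ and $(z_I/z_{I_0})^2$ on $Z$ differ by a constant factor.
As $Z$ is integral, we can rescale the $\zeta_I$ so that
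$\zeta_I/\zeta_{I_0}=z_I/z_{I_0}$ on $Z$. Then $\varphi$ maps $U_0$ dominantly to
$\zeta(A_0)$, and $\pi_0\circ\zeta^{-1}\circ\varphi=\alpha$ on $U_0$.

Replacing $\eta$ by $m\eta$ multiplies $z_I$ by $m_I$. Since
$m_I/m_{I'}=e_W(\beta(m),P_{I\sd I'})$, this transformation induces $T_{\beta(m)}$
on $\zeta(A_0)$ by \eqref{weil}. The group $M$ permutes the components of $U$
transitively, so what we found for $U_0$ holds for all of them. Thus
$Y=\zeta(A_0)$, and we take $\pi=\pi_0\circ\zeta^{-1}$. This morphism is unique
because the image of $\varphi$ is dense, and therefore it is defined over $k$.
\end{proof}

\begin{proposition}\label{span}
The forms \eqref{quadrics} generate the homogeneous ideal of $Y$ in $\Lambda$.
\end{proposition}
\begin{proof}
By Proposition~\ref{image}, the embedding $Y\subset\Lambda$ is that of
Lemma~\ref{coords}. So it suffices to show that, over $\ksep$, the quadratic forms
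on $\Lambda$ modulo \eqref{quadrics} are spanned by $8^g$ monomials.

Fix one of the $4^g$ partitions $\{E,\bar E\}$ of $\Omega$ into two even parts,
allowing an empty part. Choose $K\subset\Omega$ containing exactly half of each
part, so that $|K|=g+1$. Write $[I]=z_Iz_{I\sd E}$. On $\Lambda$ this is a nonzero
multiple of $z_Iz_{I\sd\bar E}$, and every quadratic monomial has this form for
some partition. There are $2^g$ sets $I\in\sI_e$ contained in $K$. We claim that,
modulo \eqref{quadrics}, every $[I]$ is a combination of the corresponding $2^g$
monomials.

Suppose that $\omega\in I\setminus K$. Let $F\in\{E,\bar E\}$ be the part that
contains $\omega$, say $|F|=2\ell$, and put $S=I\setminus\omega$ and $T=S\sd F$.
Let $h=\sum h_rX^r$ be the monic polynomial whose roots are the $\ell-1$ elements
of $F\setminus K$ other than $\omega$. In $\sum_rh_rQ_{S,T,r}$, the term indexed by
$\theta\in F$ is a nonzero constant times $h(\theta)\,[S\sd\theta]$. This relation
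therefore expresses $[I]=[S\sd\omega]$ in terms of the $[S\sd\theta]$ with
$\theta\in F\cap K$. Each of these sets has fewer elements outside $K$ than $I$
does, and the claim follows by induction.
\end{proof}

\begin{remark}
The relations used in this proof have at most $\ell+1$ terms. Over $\ksep$ the
ideal is thus generated by quadrics with at most $g+2$ terms each.
\end{remark}

To identify the coverings we need some rational points.

\begin{lemma}\label{points}
The variety $A^0_{1,1}$ has a rational point above $0\in J$. If
$(x_0,y_0)\in C_0(k)$, then $A^1_{x_0-X,\,y_0}$ has a rational point above the
class of $(x_0,y_0)$.
\end{lemma}
\begin{proof}
Write $d=2t+e$. Let $D$ consist of $t$ general pairs $(x_j,y_j),(x_j,-y_j)$ with
$1\leq j\leq t$, preceded by $(x_0,y_0)$ if $e=1$. Then
$v=y_0^e\prod_{j=1}^tf(x_j)$, so $\eta=(x_0-X)^e\prod_{j=1}^t(x_j-X)$ satisfies
\eqref{defU}. In the matrix of $\Delta_I$, replace the two rows of each pair by
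their sum and difference. We get $t$ rows supported on the first $p$ columns and
$t$ rows supported on the last $q$ columns, so $\Delta_I=0$ unless $p,q\geq t$. If
$q=t$, that is, if $|I|=g+1-e$, then the matrix is block triangular, and $\Delta_I$
is $\eta_I$ times a nonzero factor independent of $I$. So $\varphi(D,\eta)$ is the
point of $\Lambda$ with $z_I=1$ for $|I|=g+1-e$ and $z_I=0$ for $|I|\neq g+1\pm e$.
This point is Galois invariant and lies above $\alpha(D)$.
\end{proof}

For $(\delta,n)\in\Gamma_0$, choose $\varepsilon\in\Lsep$ with
$\varepsilon^2=\delta$ and $\varepsilon_\Omega=n$, and let $\xi(\delta,n)$ be the
class of the cocycle $\sigma\mapsto\beta(\sigma(\varepsilon)/\varepsilon)$. By
Hilbert's Theorem~90, these classes make up the image of $\H^1(k,M)$ in
$\H^1(k,J[2])$. For $g=2$ this image is the kernel of $\Upsilon$
(see~\cite[Section~2]{ftl}).

\begin{theorem}\label{mainhyp}
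Let $g\geq1$ and $(\delta,n)\in\Gamma_e$. Then $A^e_{\delta,n}$ is a two-covering
of $J^e$, embedded in $\Lambda\cong\P^{4^g-1}_k$ by a complete linear system of
class $4\Theta$. Its homogeneous ideal is generated by the forms \eqref{quadrics},
which span a space of dimension $N_g$ on $\Lambda$. For $e=0$ it is the
two-covering of $J$ with class $\xi(\delta,n)$. In particular $A^0_{1,1}\cong J$.
\end{theorem}
\begin{proof}
All but the last two sentences follow from Propositions~\ref{image} and~\ref{span}
and Lemma~\ref{coords}. By Lemma~\ref{points}, the two-covering $A^0_{1,1}$ is
trivial. The map $(D,\eta)\mapsto(D,\eta/\varepsilon)$ from $U_{\delta,n}$ to
$U_{1,1}$ shows that $z_I\mapsto\varepsilon_Iz_I$ is an isomorphism
$\psi\colon A^0_{\delta,n}\to A^0_{1,1}$ over $J$. The automorphism
$\psi\circ\sigma(\psi)^{-1}$ multiplies $z_I$ by $m_I$, where
$m=\sigma(\varepsilon)/\varepsilon$. By Proposition~\ref{image} it equals
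$T_{\beta(m)}$.
\end{proof}

The functions $G_{S,T}$ also give the covering map.

\begin{proposition}\label{covermap}
Choose $S,T\notin\sI_e$ with $|S\sd T|=2$. For a general point $z$ of
$A^e_{\delta,n}$ we have $\pi(z)=[D'+W_S-\frac12(g-e+|S|)H]$, where $D'$ is the sum
of the $g$ points $(x,y)$ with
$$
G_{S,\bar S}(z;x)=0,\qquad
y=\frac{n\,f_T(x)\,f_{S\cup\bar T}(x)\,G_{S,\bar T}(z;x)}
{c^{(g+e-|T|)/2}\,\delta_T\,f_{S\cup T}(x)\,G_{S,T}(z;x)} .
$$
\end{proposition}
\begin{proof}
Write $z=\varphi(D,\eta)$ with $D$ general. The divisor of $s_S$ is
$D+W_S+D''-(q_S+g)H$, with $D''$ effective of degree $g$. If $D'$ is the image of
$D''$ under the hyperelliptic involution, then $\alpha(D)$ is the stated class. The
class of $D''$ is general, so $D''$ consists of $g$ points of $C_0$ with distinct
$x$-coordinates. These are not roots of $u$, since $D''$ depends only on the linear
system $|D|$, which has no base points.

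For the moment let $T\notin\sI_e$ be arbitrary. Lemma~\ref{complement} for $d+1$
points gives $c^{q_T}f_T(x)u_Ts_{\bar T}=-yv\,s_T$, because $p_T+q_T=d+1$. By
\eqref{defU} this means
$$
n\,f_T(x)\,s_{\bar T}/\eta_{\bar T}=-c^{(g+e-|T|)/2}\,\delta_T\,y\,s_T/\eta_T .
$$
At a point $(x,y)$ of $D''$ we have $a_Sf_S=-b_Sy$, so \eqref{wronsk} gives
$\eta_S\,u(x)f_{S\cup T}(x)\,G_{S,T}(z;x)=-b_S(x)\,s_T/\eta_T$, and similarly for
$\bar T$. Changing the sign of $y$, we find that the points of $D'$ satisfy
$$
n\,f_T(x)f_{S\cup\bar T}(x)\,G_{S,\bar T}(z;x)
=c^{(g+e-|T|)/2}\,\delta_T\,y\,f_{S\cup T}(x)\,G_{S,T}(z;x).
$$
For $T=S$ this says that $G_{S,\bar S}(z;x)=0$. There are no other solutions, since
$f_\Omega G_{S,\bar S}$ is a nonzero polynomial of degree at most $g$. If
$|S\sd T|=2$, then $f_{S\sd T}G_{S,T}$ is a nonzero constant and we can solve for
$y$.
\end{proof}

\section{The twist by an arbitrary class}\label{twists}

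We return to a principally polarized abelian variety $J$ and a theta orbit $\sT$ on
a torsor $V$. Let $A\subset\P(\sT)$ be a $\sT$-model of a two-covering
$\pi\colon A\to V$. By Lemma~\ref{descends} we may always take $A=J$ and
$\sT=\sT_B$ with $B\in J(k)$. In the hyperelliptic case we may take
$A=A^e_{\delta,n}$ and $\sT=\sS_e$: the same lemma identifies $\Lambda$ with
$\P(\sS_e)$ in such a way that each $z_\kappa$ is a multiple of the corresponding
$z_I$. For $A^0_{1,1}$ one simply takes $z_\kappa=z_I$ with $|I|\leq g+1$.

In general, the following form of Riemann's relations takes the place of
\eqref{quadrics}. It needs no assumption on theta constants. Choose
$\kappa_0\in\sT$ and a point $b\in V(\ksep)$ that lies on no $\Theta_\kappa$. For
each $\lambda\in\sT$ choose $a_\lambda\in A(\ksep)$ above
$b_\lambda=b+(\lambda-\kappa_0)$. All coordinates of $a_\lambda$ are nonzero.

\begin{proposition}\label{riemann}
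The quadrics of weight $P\in J[2]$ that vanish on $A$ are spanned by the forms
\begin{equation}\label{general}
Q_{\kappa,P}=2^g\,z_\kappa z_{\kappa+P}-\sum_{\lambda\in\sT}
\Big(\frac{z_\kappa z_{\kappa+P}}{z_\lambda z_{\lambda+P}}\Big)(a_\lambda)\cdot
z_\lambda z_{\lambda+P}\qquad(\kappa\in\sT).
\end{equation}
\end{proposition}
\begin{proof}
By the theorem of the square, the divisors $\Theta_\lambda+\Theta_{\lambda+P}$ are
cut out by sections $s_\lambda$ of one line bundle $\sN$ of class $2\Theta$ on
$V_\ksep$. Fix an isomorphism $\pi^*\sN\cong\O_A(2)$ and scale the sections so that
$\pi^*s_\lambda=z_\lambda z_{\lambda+P}$. The theta group of $\sN$ is an extension
of $J[2]$ by scalars, and it acts absolutely irreducibly on the $2^g$-dimensional
space $\H^0(\sN)$ by~\cite[Section~1, Theorem~2]{eqns}. Let
$\varpi_\lambda(s)=(s/s_\lambda)(b_\lambda)\,s_\lambda$. This is the projector onto
the line spanned by $s_\lambda$ whose kernel consists of the sections vanishing at
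$b_\lambda$. Conjugation by an element of the theta group above $R$ takes
$\varpi_\lambda$ to $\varpi_{\lambda+R}$. By Schur's lemma
$\sum_\lambda\varpi_\lambda$ is a scalar, and since its trace is $4^g$, the scalar
is $2^g$. Applying this to $s_\kappa$ shows that $Q_{\kappa,P}$ vanishes on $A$.
Conversely, if $Q=\sum_\kappa r_\kappa z_\kappa z_{\kappa+P}$ vanishes on $A$, then
it vanishes at every $a_\lambda$, and so $\sum_\kappa r_\kappa Q_{\kappa,P}=2^gQ$.
\end{proof}

\begin{remark}
Suppose that $A=J$ is the Jacobian of any curve. Write
$\Theta_\kappa=\{N:h^0(E_\kappa-N)>0\}$, let $h_\kappa$ be a function with divisor
$2E_\kappa-2E_{\kappa_0}$, and fix a divisor $D_0$ of degree $g$. Let
$\phi_1,\dots,\phi_{2g}$ be a basis of the Riemann--Roch space of $E_\kappa+2D_0$.
Then the point $[R_1+\dots+R_g-D_0]$ has coordinates
$$
z_\kappa=h_\kappa(R_1)\cdots h_\kappa(R_g)\cdot
\det\big(\phi_i(R_j),\,d\phi_i(R_j)\big),
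$$
up to the constants chosen in Lemma~\ref{descends}. To see this, take the quotient
of the determinants of Lemma~\ref{detdiv} for two elements of $\sT$, restrict it to
the tuples $(R_1,R_1,\dots,R_g,R_g)$, and compare divisors. So the coefficients in
\eqref{general} can be computed on the curve.
\end{remark}

Let $\xi$ be any cocycle with values in $J[2]$. By Hilbert's Theorem~90 there is a
map $\gamma\colon J[2]\to\ksep^*$ with
$\sigma(\gamma)/\gamma=e_W(\xi_\sigma,\cdot\,)$ for all $\sigma$.
Following~\cite{cfoss}, we put
$$
\rho(P,P')=\frac{\gamma(P)\,\gamma(P')}{\gamma(P+P')} .
$$
The map $\rho$ is Galois equivariant, since $e_W(\xi_\sigma,\cdot\,)$ is a
character. Let $\sT^{(2)}$ be the set of unordered pairs of elements of $\sT$, with
repetition allowed, and write $w_{\kappa\lambda}=w_{\lambda\kappa}$ for the
coordinates on $\P(\sT^{(2)})$.

\begin{definition}
Let $\Sigma_\xi\subset\P(\sT^{(2)})$ be given by
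$$
\rho(\kappa-\lambda,\mu-\nu)\,w_{\kappa\lambda}\,w_{\mu\nu}
=\rho(\kappa-\mu,\lambda-\nu)\,w_{\kappa\mu}\,w_{\lambda\nu}
\qquad(\kappa,\lambda,\mu,\nu\in\sT).
$$
Let $\Pi\subset\P(\sT^{(2)})$ be given by the linear forms that arise from the
quadrics of $A$, that is, from \eqref{quadrics} or \eqref{general}, on writing
$w_{\kappa\lambda}$ for $z_\kappa z_\lambda$.
\end{definition}

Both are defined over $k$. The space $\Pi$ does not depend on $\xi$, and
$\Pi\cong\P^{8^g-1}_k$ by Lemma~\ref{coords}.

\begin{theorem}\label{maintwist}
Let $\xi$ represent any class in $\H^1(k,J[2])$.
\begin{enumerate}
\item The scheme $\Sigma_\xi$ is a Severi--Brauer variety of dimension $4^g-1$ with
class $[\sT]\smile\xi$. The intersection $\Sigma_\xi\cap\Pi$ is the two-covering
$A_\xi$, embedded in $\Pi$ by a complete linear system of class $8\Theta$.
\item The two-covering $A_\xi$ has a $\sT$-model if and only if $[\sT]\smile\xi=0$.
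In that case there is a map $t\colon\sT\to\ksep^*$ such that $\sigma(t)/t$ is a lift
of $\xi_\sigma$ to $M_\sT$ for every $\sigma$. The ideal of a $\sT$-model is then
obtained from that of $A$ by substituting $t(\kappa)z_\kappa$ for $z_\kappa$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\psi$ be the automorphism of $\P(\sT^{(2)})_\ksep$ that multiplies
$w_{\kappa\lambda}$ by $\gamma(\kappa-\lambda)$. In $J[2]$ we have
$(\kappa-\lambda)+(\mu-\nu)=(\kappa-\mu)+(\lambda-\nu)$. Hence $\psi$ maps
$\Sigma_\xi$ onto the scheme given by
$w_{\kappa\lambda}w_{\mu\nu}=w_{\kappa\mu}w_{\lambda\nu}$, which is the second
Veronese image of $\P(\sT)$. It preserves $\Pi$, because the quadrics of $A$ are
spanned by forms homogeneous for the weight. As these quadrics define $A$, the map
$\psi$ restricts to an isomorphism from $\Sigma_\xi\cap\Pi$ to the Veronese image of
$A$, which is embedded in $\Pi$ by the complete system $|\O_A(2)|$.

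The automorphism $\psi\circ\sigma(\psi)^{-1}$ multiplies $w_{\kappa\lambda}$ by
$e_W(\xi_\sigma,\kappa-\lambda)$. So it acts on $\P(\sT)$ as either lift of
$\xi_\sigma$ to $M_\sT$, and on $A$ as $T_{\xi_\sigma}$. It follows that
$\pi\circ\psi$ is defined over $k$ and makes $\Sigma_\xi\cap\Pi$ the twist $A_\xi$.
It also follows that the Brauer class of $\Sigma_\xi$ is the image of $\xi$ under
the connecting map of \eqref{MT}. Lemma~\ref{cup} now gives (1).

A $\sT$-model of $A_\xi$ has a hyperplane section defined over $k$. Over $\ksep$
this divisor is cut out by a unique hyperplane of $\Sigma_\xi$, which is therefore
Galois invariant. So $\Sigma_\xi$ is split and $[\sT]\smile\xi=0$. Conversely, if
the cup product vanishes, then $\xi$ lifts to a cocycle $(m_\sigma)$ in $M_\sT$, and
$m_\sigma=\sigma(t)/t$ for some $t$ by Hilbert's Theorem~90. Let $\chi$ be the
automorphism $z_\kappa\mapsto t(\kappa)z_\kappa$ of $\P(\sT)_\ksep$. Then
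$\chi\circ\sigma(\chi)^{-1}=m_\sigma$ preserves $A$ and induces $T_{\xi_\sigma}$ on
it. Hence $\chi^{-1}(A)$ is defined over $k$ and is a $\sT$-model of $A_\xi$.
\end{proof}

\begin{remark}
If $k$ is a global field and $\xi$ lies in the Selmer group, then for $A=J$ the
variety $\Sigma_\xi$ has points everywhere locally, so (2) applies. For a curve
$y^2=f(x)$ of even genus, $m\mapsto(I\mapsto m_I)$ is an isomorphism
$M\to M_{\sT_0}$ of extensions of $J[2]$ by $\mu_2$. The classes $\xi(\delta,n)$ are
then exactly those with $[\sT_0]\smile\xi=0$, and for $g=2$ this cup product is
$\Upsilon(\xi)$.
\end{remark}

\begin{corollary}\label{allclasses}
Let $C$ be as in Section~\ref{dets}. If $g$ is odd, put $e=0$ and
$(\delta,n)=(1,1)$. If $g$ is even, assume that there is a point
$(x_0,y_0)\in C_0(k)$, and put $e=1$ and $(\delta,n)=(x_0-X,y_0)$. Then for every
$\xi\in\H^1(k,J[2])$, the two-covering $J_\xi$ is the subvariety of
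$\Lambda^e_{\delta,n}\cong\P^{4^g-1}_k$ whose ideal is generated by the forms
\eqref{quadrics} with each monomial $z_Iz_{I'}$ replaced by
$\rho(P_I,P_{I'})\,z_Iz_{I'}$.
\end{corollary}
\begin{proof}
If $e=1$, identify $J^1$ with $J$ by means of $(x_0,y_0)$. In both cases
$A^e_{\delta,n}$ is the trivial two-covering by Lemma~\ref{points}, and $\sI_e$
consists of the even subsets. The divisor $\Theta_\emptyset$ is Galois invariant, so
in Theorem~\ref{maintwist}(2) we may take $t(\Theta_I)=\gamma(P_I)$. Make this
substitution in $Q_{S,T,r}$ and divide by $\gamma(P_{S\sd T})$.
\end{proof}

\section{The existence of models in $\P^{4^g-1}$}\label{existence}

The next result shows that Theorem~\ref{maintwist} produces a model of class
$4\Theta$ in projective space whenever there is one.

\begin{theorem}\label{criterion}
Let $J$ be a principally polarized abelian variety and $\xi\in\H^1(k,J[2])$. The
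following are equivalent.
\begin{enumerate}
\item There is a line bundle of class $4\Theta$ on $J_\xi$, defined over $k$.
\item For some $B\in J(k)$ the two-covering $J_\xi$ has a $\sT_B$-model, which is an
intersection of $N_g$ quadrics in $\P^{4^g-1}_k$.
\item For some $B\in J(k)$ we have $([\sT_0]+\iota(B))\smile\xi=0$.
\end{enumerate}
They hold for all $\xi$ if $J$ is the Jacobian of a curve with a Galois-invariant
divisor class of degree $g-1$.
\end{theorem}
\begin{proof}
Theorem~\ref{maintwist}(2) shows that (2) and (3) are equivalent, and (2) implies
(1). Let $\sL$ be as in (1). On $\Pic^0(J_\ksep)\cong J(\ksep)$ the map $[2]^*$ is
multiplication by $2$, which is surjective with kernel $J[2]$. So the theta divisors
on $J$ whose pull-back to $J_\xi$ belongs to $\sL$ form a single $J[2]$-orbit. This
orbit is Galois-stable, hence equal to some $\sT_B$, and Lemma~\ref{descends} gives
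(2).

Finally, some $[\sT_B]$ vanishes if and only if $J$ has a Galois-invariant theta
divisor. On a Jacobian the theta divisors correspond equivariantly to the divisor
classes of degree $g-1$.
\end{proof}

In the rest of this section $k$ is a number field, $C$ is as in Section~\ref{dets}
with $g$ even, and the Galois group of $f$ is $\mathfrak S_{2g+2}$. Zarhin~\cite{zarhin}
proved that in characteristic zero the Jacobian of $y^2=f(x)$ has geometric
endomorphism ring $\Z$ if $\deg f\geq5$ and $f$ has full Galois group. So every line
bundle on $J_\xi$ has class $a\Theta$ for an integer $a$. Call a place of $k$
\emph{exceptional} if $[\sT_0]$ is nonzero there, that is, if its decomposition
group fixes no partition of $\Omega$ into two odd parts. The following lemma is due
to Creutz~\cite{creutz}; we recall the argument.

\begin{lemma}\label{sha}
A class $\theta\in\H^1(k,J[2])$ that vanishes at almost all places equals $0$ or
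$[\sT_0]$.
\end{lemma}
\begin{proof}
By Chebotarev's theorem, $\theta_\sigma\in(\sigma-1)J[2]$ for all $\sigma$. So the
cocycle factors through $\mathfrak S_{2g+2}$, and on the transposition
$\tau_i=(\omega_i\ \omega_{i+1})$ its value is $0$ or
$P_{\{\omega_i,\omega_{i+1}\}}$. Choose $I\subset\Omega$ that separates $\omega_i$
from $\omega_{i+1}$ exactly when $\theta_{\tau_i}\neq0$. The cocycles $\theta$ and
$\sigma\mapsto P_{I\sd\sigma(I)}$ agree on generators, so they are equal. The latter
represents $0$ if $|I|$ is even and $[\sT_0]$ if $|I|$ is odd.
\end{proof}

\begin{theorem}\label{numberfield}
If $J^1(k)\neq\emptyset$, or if there is at most one exceptional place, then every
two-covering of $J$ satisfies the conditions of Theorem~\ref{criterion}. Otherwise
there is a two-covering $J_\xi$ on which the class of every line bundle defined over
$k$ is a multiple of $8\Theta$. Every projective embedding of this $J_\xi$ has degree
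at least $8^gg!$, and every linearly normal one has ambient dimension at least
$8^g-1$. The model of Theorem~\ref{maintwist}(1) attains both bounds.
\end{theorem}
\begin{proof}
As $g$ is even, $J^1\cong\Pic^{g-1}_C$. This settles the case $J^1(k)\neq\emptyset$.
If there is at most one exceptional place, then $[\sT_0]\smile\xi$ has at most one
nonzero local invariant, so it vanishes by the reciprocity law.

Now suppose that $J^1(k)=\emptyset$ and that $v_0\neq v_1$ are exceptional. The set
$\Phi=\{[\sT_B]:B\in J(k)\}$ does not contain $0$, and it is finite by the weak
Mordell--Weil theorem. Choose distinct places $v_\theta\neq v_1$, one for each
$\theta\in\Phi$, such that $\theta$ is nonzero at $v_\theta$. For $\theta=[\sT_0]$ we
take $v_0$, and for the other classes Lemma~\ref{sha} leaves infinitely many choices.
Let $\mathcal V$ be the set of these places.

We claim that the map $\H^1(k,J[2])\to\prod_{v\in\mathcal V}\H^1(k_v,J[2])$ is
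surjective. The cup product is a perfect pairing on each $\H^1(k_v,J[2])$. By
Poitou--Tate duality, a family of local classes, almost all unramified, that is
orthogonal to all global classes is itself global (see~\cite[Chapter~I,
Sections~2 and~4]{adt}). So an element of the product that is orthogonal to the image,
extended by zero, comes from a global class that vanishes outside $\mathcal V$. This
class vanishes at $v_1$, so it is $0$ by Lemma~\ref{sha}. The claim follows.

We can therefore choose $\xi$ such that $\theta\smile\xi$ is nonzero at $v_\theta$ for
every $\theta\in\Phi$. The integers $a$ for which $J_\xi$ carries a line bundle of
class $a\Theta$ form a subgroup of $\Z$. It contains $8$ by Theorem~\ref{maintwist},
but not $4$ by Theorem~\ref{criterion}, so it equals $8\Z$. An ample bundle of class
$a\Theta$ has degree $a^gg!$ and $a^g$ independent sections, which gives the bounds.
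\end{proof}

\begin{proposition}\label{example}
For every even $g\geq2$, the second case of Theorem~\ref{numberfield} occurs over
$\Q$. For $g=2$ it occurs for $y^2=-(x^6+x^2+15x+15)$.
\end{proposition}
\begin{proof}
Take $f=-h$, where $h\in\Z[X]$ is monic of degree $2g+2$ with the following
properties.
\begin{enumerate}
\item[(a)] Modulo $2$ it has an irreducible factor of degree $2g+1$, and
$h(0)\equiv-1\pmod 8$.
\item[(b)] For $p=3$ and $p=5$ we have $p^2\nmid h(0)$, and modulo $p$ it is $X^2$
times a separable polynomial without factors of odd degree.
\item[(c)] It is positive on $\R$, and it is not a square in $\overline\F_p[X]$ for any
odd prime $p$.
\end{enumerate}
Conditions (a) and (b) can be met by congruences modulo $1800$. For (c), write
$h=h_0^2+h_1$ over $\Z[\frac12]$ with $h_0$ monic and $\deg h_1\leq g$. Then $h_0$ does
not depend on the last two coefficients of $h$, and $h$ is a square in
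$\overline\F_p[X]$ only if $h_1$ vanishes modulo $p$. Respecting the congruences,
choose the linear coefficient so that $h_1'(0)\neq0$. Then choose a large constant
coefficient so that no prime $p>5$ divides both $h_1'(0)$ and $h_1(0)$. The primes $3$
and $5$ are covered by (b).

The polynomial $X^6+X^2+15X+15$ reduces to $(X+1)(X^5+X^4+X^3+X^2+1)$ modulo $2$ and to
$X^2(X^4+1)$ modulo $15$, so it satisfies (a) and (b). It has $h_1=X^2+15X+15$. It is
clearly positive for $X\geq-1$, and its value at $-1-s$ with $s>0$ is at least
$2-7s+16s^2>0$. So it satisfies (c).

For $p=3,5$, condition (b) shows that $h$ factors over $\Q_p$ into an Eisenstein
quadratic and unramified irreducible factors of even degree. The local Galois group is
generated by the transposition of the roots of the quadratic and an element fixing
these roots. Both generators have fixed points, so neither interchanges the two parts
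of a partition. The parts of a fixed partition are thus unions of orbits, and they have
even size. Hence $3$ and $5$ are exceptional. By (a), the Galois group of $h$ contains
a $(2g+1)$-cycle. It has no fixed point, so it is doubly transitive, and as it contains
a transposition it is $\mathfrak S_{2g+2}$.

It remains to show that $J^1(\Q)=\emptyset$, which we do by counting deficient places
(compare~\cite{pst}). By (a), the curve has a $\Q_2$-point with $x=0$. For odd $p$ the
curve $y^2=-h(x)$ over $\F_p$ is geometrically integral by (c). It has a smooth point
over an extension of large odd degree, and this lifts to a point of odd degree over
$\Q_p$. Suppose that $N\in J^1(\Q)$, and let $b\in\Br(\Q)$ be the obstruction to
representing $N$ by a rational divisor. At each place, $b$ is killed by the degree of
every divisor defined over the completion. So $b$ vanishes at all finite places, and
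hence also at the real place. Then $C$ has a real divisor of odd degree and therefore a
real point, which contradicts (c).
\end{proof}

\appendix

\section{The equations in genus two}

Take $g=2$ and $e=0$. We use \eqref{linear} to eliminate the $z_I$ with $|I|=5$. There
remain six coordinates $z_\omega$ and twenty coordinates $z_I$ with $|I|=3$, subject to
$nz_{\bar I}=\delta_Iz_I$. For each pair $\{\omega_1,\omega_2\}$, let $F$ be its
complement and choose $\psi\in F$. The choices $(S,T)=(\emptyset,F)$ and
$(S,T)=(\{\omega_1,\psi\},\,\omega_1\cup(F\setminus\psi))$ give, for $r=0,1$,
\begin{align*}
0&=\sum_{\theta\in F}\frac{\theta^r\delta_\theta}{f_F'(\theta)}\,
z_\theta\,z_{\omega_1\omega_2\theta},\\
c\,\psi^r\,z_{\omega_1}z_{\omega_2}&=\delta_\psi\sum_{\theta\in F\setminus\psi}
\frac{\theta^r\delta_\theta}{f'_{F\setminus\psi}(\theta)}\,
z_{\omega_1\psi\theta}\,z_{\omega_2\psi\theta}.
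\end{align*}
These are $60$ independent quadrics. The forms of weight $0$ have $T=\bar S$, and they
read, for $r=0,1,2$,
\begin{align*}
0&=\sum_{\omega\in\Omega}\frac{\omega^r\delta_\omega}{f'(\omega)}\,z_\omega^2,\\
c\,\frac{\omega_1^r\delta_{\omega_2}z_{\omega_2}^2
-\omega_2^r\delta_{\omega_1}z_{\omega_1}^2}{\omega_1-\omega_2}
&=\delta_{\omega_1}\delta_{\omega_2}\sum_{\theta\in F}
\frac{\theta^r\delta_\theta}{f_F'(\theta)}\,z_{\omega_1\omega_2\theta}^2 .
\end{align*}
They span the remaining $12$ dimensions. In~\cite[Section~6]{ftl} only three simple
forms in this last space were found.

\section{Equations with coefficients in the ground field}

For $0\leq i\leq2g+2$, let $\lambda$ run over the partitions with at most $i$ parts,
each at most $2g+2-i$. For $|I|=i$, let $s_\lambda(I)$ be the Schur polynomial evaluated
at the elements of $I$. The square matrix $(s_\lambda(I))$ is invertible, since up to
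scaling its rows it is the $i$-th exterior power of the Vandermonde matrix of $\Omega$.
Hence
$$
z_I=\sum_\lambda s_\lambda(I)\,Z_{|I|,\lambda}
$$
defines $k$-rational coordinates $Z_{i,\lambda}$ on $\P(\sI_e)$. By the same
invertibility, \eqref{linear} and \eqref{quadrics} span the same spaces as the forms
$$
\sum_{|I|=i}s_\lambda(I)\big(n\,z_{\bar I}-c^{(g+1+e-i)/2}\delta_Iz_I\big)
\qquad\text{and}\qquad
\sum_{S,T}s_\lambda(S)\,s_\mu(T)\,Q_{S,T,r},
$$
where the second sum is over all pairs with given $|S|$, $|T|$ and $|S\cap T|$.

Regard the roots as indeterminates. Each of the two sums in \eqref{defQ} is symmetric in
the roots over which it runs. After multiplication by their Vandermonde determinant it
becomes an alternating polynomial, so it is itself a polynomial with integer
coefficients. The displayed sums are symmetric in all the roots. Thus, in the coordinates
$Z_{i,\lambda}$, the coefficients of the quadrics are universal integer polynomials in
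the coefficients of $f/c$. Those of the linear forms are integer polynomials in
$c^{\pm1}$, $n$ and the coefficients of $f$ and $\delta$.

The spaces of equations in Section~\ref{twists} are also Galois-stable. In $k$-rational
coordinates one obtains generators over $k$ by multiplying the given forms by a basis of
a finite Galois extension containing their coefficients and taking traces.

\end{document}
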